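\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ot}{\otimes}
\newcommand{\hf}{\tfrac12}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Non-reductive $N=4$ superconformal algebras:\\ an infinite family and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the linear $N=4$ superconformal algebras (SCAs) generated by a Virasoro field and primary fields of spin $3/2$, $1$ and $1/2$. The pairing of the supercurrents is assumed non-degenerate, but neither simplicity nor reductivity is assumed. Each such algebra has $8+4d$ generators and is described by two linear maps between $\C^2$ and $\C^d$ and a two-form on $\C^d$. At each non-zero central charge there is exactly one non-reductive $N=4$ SCA for every $d\geq2$. The first member of this family is Rasmussen's algebra, and it is the only one with non-degenerate two-point functions. No non-reductive SCA exists for $N=3$ or $N\geq5$. We also show that every $N=4$ SCA with 16 generators and non-zero central charge is a large $N=4$ SCA or one of five contractions of it.
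\end{abstract}

\section{Introduction}

Linear $N=4$ superconformal algebras (SCAs) in two dimensions are usually told apart by their internal Lie algebra, the one underlying the spin-1 currents. It is $su(2)$ for the small algebra \cite{Aetal}, $su(2)\oplus su(2)\oplus u(1)$ for the large one \cite{Sch,STV}, $su(2)\oplus u(1)^4$ for the middle one \cite{AK}, and $su(2)\oplus u(1)^2$ for the asymmetric one \cite{Ras0}. Ali proposed that the first three form a complete list \cite{Ali}. Rasmussen then obtained a contraction of the large algebra whose internal algebra is not reductive \cite{Ras}. It is the sum of $su(2)$ and a four-dimensional solvable algebra, which over $\C$ is the Nappi-Witten algebra \cite{NW}. The later overview in \cite{RR} lists the small, middle, large and non-reductive algebras.

Rigorous classifications are available for algebras that are {\em simple} modulo their central terms \cite{Kac,Yam,FK,FKR}. With generators of the spins considered here, the simple $N=4$ algebras are the small one, the large family, and the algebra $W_2$. The middle, asymmetric and non-reductive algebras are not simple, so these theorems do not cover them, nor do they say what else may exist.

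Here we classify the SCAs with $N\geq3$ without assuming simplicity or reductivity. The precise setting is given in Section 2, and the results are as follows.
\begin{itemize}
\item Every $N=4$ SCA is given by one explicit set of formulas and has $8+4d$ generators for some $d\geq0$ (Theorems \ref{exist} and \ref{class}). We list the isomorphism classes, including the central terms.
\item For each central charge $c\neq0$ there is an infinite family $\cN_d(c)$, $d\geq2$, of non-reductive $N=4$ SCAs. The algebra of \cite{Ras} is $\cN_2(c)$. To our knowledge the other members are new. Having more than 16 generators, they are not contractions of the large algebra.
\item There is no other non-reductive SCA with $N\geq3$ and $c\neq0$. If the two-point functions are required to be non-degenerate, only $\cN_2(c)$ remains (Corollary \ref{unique}).
\end{itemize}

Two of our tools are borrowed. The use of Clifford modules goes back to Hasiewicz, Thielemans and Troost \cite{HTT}. It was developed by Yamamoto \cite{Yam}, who also reduced the Jacobi identities to finite-dimensional ones, as we do in Section 2. Shifts of the Virasoro field by the derivative of a current are familiar from the large and asymmetric algebras \cite{STV,Ras0}. The main new step is to show that {\em every} $N=4$ SCA contains a canonical current for which this shift produces a small $N=4$ subalgebra, modulo central terms. The remaining structure is then fixed by a single linear map. Our treatment of $N=4$ relies on no earlier classification.

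\section{General superconformal algebra}

We work over $\C$. By an SCA we mean a Lie superalgebra of modes of a Virasoro field $L$ of central charge $c$, of the identity, and of primary fields
\[
 G(v)\ \ (v\in V),\qquad J(a)\ \ (a\in A),\qquad Q(f)\ \ (f\in F)
\]
of weights $\Delta=3/2,\,1,\,1/2$. The spaces $V,A,F$ are finite-dimensional, $N=\dim V$, and $G$ and $Q$ are odd. The fields, their derivatives and the identity are linearly independent, and the operator products close linearly on them. Conformal covariance then fixes the form of the brackets:
\begin{equation}\label{SCA}
\begin{aligned}
 {[}L_n,L_m]&=(n-m)L_{n+m}+\tfrac{c}{12}(n^3-n)\delta_{n+m,0}\\
 [L_n,\Phi_r]&=((\Delta(\Phi)-1)n-r)\Phi_{n+r},\qquad \Phi=G,J,Q\\
 \{G_r(u),G_s(v)\}&=2(u,v)L_{r+s}+(r-s)J_{r+s}(B(u,v))+\tfrac c3(u,v)(r^2-\tfrac14)\delta_{r+s,0}\\
 [J_n(a),G_r(v)]&=G_{n+r}(a\cdot v)+nQ_{n+r}(\phi_va)\\
 \{G_r(v),Q_s(f)\}&=J_{r+s}(\psi_vf)\\
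 [J_n(a),J_m(b)]&=J_{n+m}([a,b])+n\ka(a,b)\delta_{n+m,0}\\
 [J_n(a),Q_r(f)]&=Q_{n+r}(a\cdot f)\\
 \{Q_r(f),Q_s(f')\}&=\eta(f,f')\delta_{r+s,0}
\end{aligned}
\end{equation}
All the operations are bilinear. The forms $(\,,)$, $\ka$ and $\eta$ are symmetric, while $B$ and $[\,,]$ are skew. As part of the definition, {\em the form $(\,,)$ on $V$ is non-degenerate}. The forms $\ka$ and $\eta$, which give the two-point functions of $J$ and $Q$, may be degenerate.

An isomorphism consists of linear bijections of $V$, $A$ and $F$ that preserve (\ref{SCA}), with $L$ and the identity fixed. An SCA is {\em non-reductive} if the Lie algebra $A$ is. Setting $c$, $\ka$ and $\eta$ to zero gives the {\em centreless} algebra. Everything below applies to both the Neveu-Schwarz and the Ramond sector.

\subsection{Jacobi identities}

The Jacobi identities involving $L$ hold for any brackets of the form (\ref{SCA}). The remaining ones are equivalent to the following conditions.

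\medskip\noindent
(J0) $A$ is a Lie algebra, $V$ and $F$ are $A$-modules, and $(\,,),B,\phi,\psi,\ka,\eta$ are $A$-invariant.
\begin{align}
 &B(u,v)\cdot w+B(u,w)\cdot v=2(v,w)u-(u,v)w-(u,w)v\tag{J1}\\
 &\theta(u,v,w):=\phi_wB(u,v)\ \text{ is alternating}\tag{J2}\\
 &\psi_u\phi_va+\psi_v\phi_ua=2(u,v)a+B(u,a\cdot v)+B(v,a\cdot u)\tag{J3}\\
 &\phi_u\psi_vf=(u,v)f+B(u,v)\cdot f\tag{J4}\\
 &(\psi_uf)\cdot v+(\psi_vf)\cdot u=0\tag{J5}\\
 &(\psi_vf)\cdot f'+(\psi_vf')\cdot f=0\tag{J6}\\
 &\ka(a,\psi_vf)=\eta(\phi_va,f)\tag{C1}\\
 &\ka(a,B(u,v))=\tfrac c3(a\cdot u,v)\tag{C2}
\end{align}
To see this, insert (\ref{SCA}) and compare powers of the mode numbers.
\begin{itemize}
\item The triples $JJJ$, $JJG$, $JJQ$ and $JQQ$ give the Lie algebra and module axioms and the invariance of $\ka$, $\phi$ and $\eta$.
\item $JGQ$ gives the invariance of $\psi$, and its central term is (C1).
\item In $J_nG_rG_s$, the coefficients of $L$ and $(r-s)J$ give the invariance of $(\,,)$ and $B$. The coefficient of $nJ$ is (J3), and the central term is (C2).
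\item In $G_rG_sG_t$, the coefficient of $rG$ is (J1). The $Q$-term is the cyclic sum of $(r^2-s^2)\theta(u,v,w)$, which gives (J2).
\item In $G_rG_sQ_t$, the coefficient of $sQ$ is (J4), and those of $rQ$ and $tQ$ follow from it. The $G$-term is (J5).
\item $GQQ$ is (J6), and $QQQ$ is trivial.
\end{itemize}

Let $\rho:A\to so(V)$ be the action on $V$. We identify $\Lambda^2V$ with $so(V)$ by $(u\wedge v)w=(v,w)u-(u,w)v$. Since $u\wedge v$ itself solves (J1), that condition says
\begin{equation}\label{fourform}
 \big((\rho B(u,v)-u\wedge v)\,w,\,w'\big)\ \text{ is alternating in }u,v,w,w'.
\end{equation}
For $N=4$, choose an orientation with Hodge operator $*$, and let $\Lambda_\pm\subset\Lambda^2V$ be the eigenspaces $*=\pm1$. Then (\ref{fourform}) is equivalent to
\begin{equation}\label{t}
 \rho B=1+t\,*
\end{equation}
for some $t\in\C$. Reversing the orientation changes the sign of $t$.

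\subsection{Twisting}

Consider a centreless SCA, and suppose that $z\in A$ acts as zero on $A$, $V$ and $F$. The {\em twist} by $z$ is the change of basis
\[
 L'_n=L_n+\hf(n+1)J_n(z),\qquad G'_r(v)=G_r(v)+(r+\hf)Q_r(\phi_vz).
\]
By (J3), the expression $\zeta_z(u,v)=\psi_u\phi_vz-(u,v)z$ is skew in $u,v$. By (J0), $a\cdot\phi_vz=\phi_{a\cdot v}z$. Substituting these two facts, one finds that the brackets in the new basis again have the form (\ref{SCA}). The only changes are
\begin{equation}\label{twist}
 B'=B-\zeta_z,\qquad \phi'_va=\phi_va-\phi_{a\cdot v}z .
\end{equation}
Since $\phi'_vz=\phi_vz$, twisting by $-z$ restores the original basis.

\section{Non-reductive $N=4$ superconformal algebras}

Let $S_+$ and $S_-$ be two-dimensional spaces with symplectic forms $\br{\,}{}$. We write $p,q$ for elements of $S_+$ and $\al,\be,\mu$ for elements of $S_-$, and fix $p_1,p_2$ with $\br{p_1}{p_2}=1$. Put
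\[
 p^\flat=\br p{\cdot\,},\qquad p\vee q=qp^\flat+pq^\flat\in sl(S_+),
\]
and define $\al\vee\be\in sl(S_-)$ in the same way. In both spaces we have the Schouten identity
\begin{equation}\label{Sch}
 \br\al\be\mu+\br\be\mu\al+\br\mu\al\be=0,\qquad\text{equivalently}\qquad 2qp^\flat=p\vee q+\br pq .
\end{equation}
Take $V=S_+\ot S_-$ with $(p\ot\al,q\ot\be)=\br pq\br\al\be$, oriented so that $\Lambda_\pm=sl(S_\pm)$. From (\ref{Sch}),
\begin{equation}\label{wedge}
 (p\ot\al)\wedge(q\ot\be)=-\hf\br\al\be\,p\vee q-\hf\br pq\,\al\vee\be .
\end{equation}

A {\em datum} consists of numbers $k$ and $\g\neq1$, a vector space $X$ of dimension $d$, linear maps $\ell:X\to S_+$ and $\xi:S_+\to X$, and a skew form $\om$ on $X$, such that
\begin{align}
 &\ell\xi=\g\,1_{S_+},\qquad \xi\ell=\g\,1_X\tag{D1}\\
 &\om(\xi p,x)=k\br p{\ell x}\tag{D2}\\
 &\om(x,y)\,\ell x'+\om(y,x')\,\ell x+\om(x',x)\,\ell y=0\tag{D3}
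\end{align}
for all $p\in S_+$ and $x,y,x'\in X$. To a datum we associate the spaces
\[
 F=X\ot S_-,\qquad A=\fs\oplus\fg,\qquad \fs=sl(S_-),\qquad \fg=\Hom(S_+,X).
\]
The two summands of $A$ commute. An element $h\in\fs$ acts on the factor $S_-$ of $V$ and $F$. For $a,b\in\fg$, the bracket, the action $\rho$ on $S_+$ and the action $\sigma$ on $X$ are
\begin{equation}\label{act}
 [a,b]=a\ell b-b\ell a,\qquad \rho(a)=\ell a-\hf\tr(\ell a),\qquad \sigma(a)=a\ell-\hf\tr(\ell a).
\end{equation}
The remaining non-central structure constants are
\begin{equation}\label{maps}
\begin{aligned}
 B(p\ot\al,q\ot\be)&=-(1-\g)\br pq\,\al\vee\be-\br\al\be\,\xi(p\vee q)\\
 \psi_{p\ot\al}(x\ot\be)&=\br\al\be\,xp^\flat+\hf\br{\ell x}p\,\al\vee\be\\
 \phi_{p\ot\al}\,a&=\big(2(1-\g)ap+\tr(\ell a)\,\xi p\big)\ot\al\\
 \phi_{p\ot\al}\,h&=-2\,\xi p\ot h\al
\end{aligned}
\end{equation}
where $\xi(p\vee q)\in\fg$ is a composition of maps. The central terms are
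\begin{equation}\label{central}
\begin{aligned}
 &c=6k(1-\g),\qquad \eta(x\ot\al,y\ot\be)=-\hf\om(x,y)\br\al\be\\
 &\ka(h,h')=k\tr(hh'),\qquad \ka(h,a)=0\\
 &\ka(a,b)=-(1-\g)\big(\om(ap_1,bp_2)+\om(bp_1,ap_2)\big)-\tfrac k2\tr(\ell a)\tr(\ell b).
\end{aligned}
\end{equation}

\begin{theorem}\label{exist}
For every datum, (\ref{act})--(\ref{central}) define an $N=4$ SCA with $8+4d$ generators.
\end{theorem}

The family $\cN_d(c)$, $d\geq2$, is the following special case. Take $\g=0$, $k=c/6\neq0$ and a basis $x_1,\dots,x_d$ of $X$, and set
\begin{equation}\label{Nd}
 \ell x_1=p_1,\qquad \xi p_2=x_2,\qquad \om(x_1,x_2)=-\om(x_2,x_1)=k,
\end{equation}
with all other values on basis vectors equal to zero. Conditions (D1)--(D3) are immediate. In this case $\fg$ is solvable and non-abelian, as is made explicit in Section 5, so $\cN_d(c)$ is non-reductive.

We prove Theorem \ref{exist} in three steps.

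\subsection{The untwisted algebra}\label{untw}

First take $\xi=0$, $\g=0$ and no central terms, with $\ell$ arbitrary.

The product $a\ell b$ is associative, the maps $a\mapsto\ell a$ and $a\mapsto a\ell$ are homomorphisms, and $\tr(\ell a)$ vanishes on commutators. Hence $\fg$ is a Lie algebra with representations $\rho$ and $\sigma$. Moreover,
\[
 \rho(a)\ell=\ell\sigma(a),\qquad [a,b]=\sigma(a)b-b\rho(a).
\]
Thus $A$ acts on $V$, $F$ and itself through transformations of $S_+$, $S_-$ and $X$ that preserve $\ell$ and the symplectic forms. The maps (\ref{maps}) are built from these alone, so (J0) holds.

By (\ref{wedge}) we have $\rho B=1-*$, which gives (J1). Since $B$ takes values in $\fs$ and $\phi_v\fs=0$, we have $\theta=0$, which gives (J2).

Let $u=p\ot\al$ and $v=q\ot\be$. For $a\in\fg$, the left side of (J3) is
\[
 2\br\al\be\,a(qp^\flat-pq^\flat)+\big(\br{\ell aq}p+\br{\ell ap}q\big)\al\vee\be .
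\]
The first term is $2(u,v)a$ by (\ref{Sch}). The second is $B(u,a\cdot v)+B(v,a\cdot u)$, because the scalar part of $\ell a$ drops out. For $h\in\fs$, (J3) reduces to
\[
 2\br\al\be h=\al\vee h\be-\be\vee h\al .
\]
This follows from (\ref{Sch}) for $h=\mu\vee\mu$, and such elements span $\fs$. For $f=x\ot\mu$, both sides of (J4) equal $-2\br pq\br\be\mu\,x\ot\al$, again by (\ref{Sch}).

Now write $m(p,x)=\hf\br{\ell x}p$. The left sides of (J5) and (J6) are, respectively,
\begin{align}
 &\br\al\be\,\rho(xp^\flat)q\ot\mu+m(p,x)\,q\ot(\al\vee\be)\mu\ +\ (p\ot\al\leftrightarrow q\ot\mu),\label{five}\\
 &\br\al\be\,\sigma(xp^\flat)y\ot\mu+m(p,x)\,y\ot(\al\vee\be)\mu\ +\ (x\ot\be\leftrightarrow y\ot\mu).\label{six}
\end{align}
By (\ref{Sch}), the actions in (\ref{act}) can be written as
\begin{equation}\label{rs}
 \rho(xp^\flat)q=2m(q,x)p-m(p,x)q,\qquad \sigma(xp^\flat)y=m(p,x)y-2m(p,y)x .
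\end{equation}
After substitution, the coefficient of $m(p,x)q$ in (\ref{five}) and that of $m(p,x)y$ in (\ref{six}) are, up to sign, the Schouten sum in (\ref{Sch}). They therefore vanish, and the other coefficients vanish by symmetry. This proves (J5) and (J6).

\subsection{The twist}\label{tw}

An element of $A$ that acts as zero on $V$ lies in $\fg$. By (\ref{act}), an element $\xi\in\fg$ acts as zero on both $V$ and $F$ precisely when (D1) holds with $\g=\hf\tr(\ell\xi)$. It is then also central in $A$. In the untwisted algebra,
\[
 \zeta_\xi(p\ot\al,q\ot\be)=\br\al\be\,\xi(p\vee q)-\g\br pq\,\al\vee\be,\qquad
 \xi\rho(a)=\g a-\hf\tr(\ell a)\,\xi .
\]
Inserting these in (\ref{twist}) gives exactly (\ref{maps}). Hence (\ref{act}) and (\ref{maps}) define a centreless SCA whenever (D1) holds. In it, $\rho B$ equals $2\g$ on $\Lambda_+$ and $2(1-\g)$ on $\Lambda_-$, so $t=2\g-1$.

\subsection{The central terms}\label{cen}

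We determine {\em all} possible central terms for this centreless algebra. Invariance under $\fs$ forces $\eta$, $\ka(h,h')$ and $\ka(h,a)$ to have the form (\ref{central}), for some number $k$ and some skew form $\om$.

For $a=x'p^\flat$, the expression $\om(\sigma(a)x,y)+\om(x,\sigma(a)y)$ is obtained by applying $-p^\flat$ to the left side of (D3). So $\eta$ is $\fg$-invariant if and only if (D3) holds.

Take $v=p\ot\al$ and $f=x\ot\be$ in (C1). For $h\in\fs$ we have $\tr(h(\al\vee\be))=-2\br{h\al}\be$, and the condition becomes
\[
 k\br p{\ell x}\br{h\al}\be=\om(\xi p,x)\br{h\al}\be .
\]
This is (D2). For $a\in\fg$, the condition then becomes
\[
 \ka(a,xp^\flat)=-(1-\g)\,\om(ap,x)-\tfrac k2\tr(\ell a)\br p{\ell x},
\]
which is the last line of (\ref{central}). That form is symmetric, and it is invariant because $\ell$ and $\om$ are.

Finally, for $u=p\ot\al$ and $v=q\ot\be$, using (D2) in the second line,
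\begin{align*}
 \ka(h,B(u,v))&=2k(1-\g)\br pq\br{h\al}\be=2k(1-\g)(h\cdot u,v),\\
 \ka(a,B(u,v))&=k(1-\g)\br\al\be\big(\br{\ell ap}q+\br{\ell aq}p\big)=2k(1-\g)(a\cdot u,v).
\end{align*}
Thus (C2) is equivalent to $c=6k(1-\g)$. The admissible central terms are therefore exactly (\ref{central}), subject to (D2) and (D3). This completes the proof of Theorem \ref{exist}.

\section{Classification}

\begin{theorem}\label{class}
Every $N=4$ SCA is isomorphic to the algebra of a datum. If $\g\neq0$, it is the large $N=4$ SCA with parameters $c$ and $\g$. If $\g=0$, it belongs to exactly one of the following types. Within each type there is exactly one isomorphism class for each allowed value of $d$, $c$ and the further invariants.
\begin{center}\upshape
\begin{tabular}{c|c|c|l|l}
type & $\rk\ell$ & $c$ & further invariants & range\\ \hline
I & $0$ & any & $\rk\om=2m,\ \ \rk\xi=j$ & $j\leq2,\ \ d\geq2m+j$\\
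II & $1$ & $\neq0$ & none; this is $\cN_d(c)$ & $d\geq2$\\
III & $1$ & $0$ & $\rk\om=2m,\ \ \rk\xi=j$ & $m,j\leq1,\ \ d\geq1+m+j$\\
IV & $2$ & $0$ & $k'\in\C$, where $\om(x,y)=k'\br{\ell x}{\ell y}$ & $d\geq2$
\end{tabular}
\end{center}
\end{theorem}

The proof occupies the next three subsections. In the first two we work with the centreless algebra.

\subsection{A canonical twist}

Orient $V$ so that $t\neq1$ in (\ref{t}), and let $e_1,\dots,e_4$ be an oriented orthonormal basis. We abbreviate $B_{12}=B(e_1,e_2)$, $\psi_i=\psi_{e_i}$, and so on. By (\ref{t}),
\[
 B_{12}\cdot e_3=-te_4,\qquad B_{12}\cdot e_4=te_3 .
\]
Apply (J3) to $a=B_{12}$, first with $u=e_3$, $v=e_4$ and then with $u=v=e_3$. This gives
\begin{equation}\label{psitheta}
 \psi_3\theta_{124}+\psi_4\theta_{123}=0,\qquad \psi_3\theta_{123}=B_{12}-tB_{34},
\end{equation}
and the same relations hold after any even permutation of the indices. By the first relation and (J2), there is an element $U\in A$ such that
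\[
 \psi_l\theta_{ijk}=\eps_{ijkl}\,U\qquad\text{for distinct }i,j,k,l .
\]

We claim that $U$ acts as zero on $A$, $V$ and $F$.
\begin{itemize}
\item We have $24U=\sum\eps_{ijkl}\psi_l\theta_{ijk}$. The maps $\psi$ and $\theta$ are $A$-invariant, and $\eps$ is $so(V)$-invariant. Hence $[A,U]=0$.
\item By (J5), $(\psi_lf)\cdot e_l=0$ for all $f$. For each $l$, the element $U$ has the form $\psi_lf$. Hence $U\cdot V=0$.
\item By (J6), $U\cdot f=-(\psi_4f)\cdot\theta_{123}$. The element $\psi_4f$ kills $e_4$ and acts through $so(V)$, so it kills $e_1\wedge e_2\wedge e_3$. By invariance of $\theta$ it kills $\theta_{123}$. Hence $U\cdot F=0$.
\end{itemize}

We may therefore twist by multiples of $U$. By (J4), $\phi_4U=\phi_4\psi_4\theta_{123}=\theta_{123}$. The second relation in (\ref{psitheta}) then gives $\zeta_U(e_3,e_4)=B_{12}-tB_{34}$. Permuting the indices, we obtain $\zeta_U=B\circ(*-t)$. The twist by
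\[
 z=\frac{U}{1-t}\qquad\text{gives}\qquad B'=\frac{B\circ(1-*)}{1-t}.
\]
Thus $B'$ vanishes on $\Lambda_+$, and $\rho B'=2$ on $\Lambda_-$. The new alternating map $\theta'$ vanishes on $\Lambda_+\wedge V$, which is all of $\Lambda^3V$. So $\theta'=0$.

\subsection{Reconstruction}

We now drop the primes and identify $V$ with $S_+\ot S_-$ as in Section 3. By (J0), the subspaces
\[
 \fs=B(\Lambda_-),\qquad \fg=\rho^{-1}(\Lambda_+)
\]
are ideals of $A$. The map $\rho$ identifies $\fs$ with $sl(S_-)$, so $A=\fs\oplus\fg$. By (\ref{wedge}), $B(p\ot\al,q\ot\be)=-\br pq\,\al\vee\be$. The relation $\theta=0$ says that $\phi_v\fs=0$.

Decompose $\psi=\psi^\fs+\psi^\fg$. Define $\G_v$ on $F\oplus\fg$ to be $\psi^\fg_v$ on $F$ and $\phi_v$ on $\fg$. Then (J4) and the $\fg$-component of (J3) give
\[
 \G_u\G_v+\G_v\G_u=2(u,v)\ \text{ on }F\oplus\fg,\qquad \hf[\G_u,\G_v]f=B(u,v)\cdot f\ \text{ for }f\in F .
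\]
So $F\oplus\fg$ is a $\mathbb Z_2$-graded module over the Clifford algebra of $V$.

Such a module is determined by $F$, viewed as a module over the even Clifford algebra $\End S_+\oplus\End S_-$. The bivectors in $\Lambda_+$ act non-trivially on $S_+$, but they act as zero on $F$. Hence $F$ is a sum of copies of $S_-$. The formulas of Section \ref{untw} with $d=1$ realise the graded module with $F=S_-$. Consequently there is a vector space $X$ such that
\[
 F=X\ot S_-,\qquad \fg=\Hom(S_+,X),
\]
with $\psi^\fg$, $\phi$ and the action of $\fs$ given by those formulas.

The map $\psi^\fs$ is $\fs$-invariant, and $\fs$ occurs once in $S_-\ot S_-$. Therefore
\[
 \psi^\fs_{p\ot\al}(x\ot\be)=m(p,x)\,\al\vee\be
\]
for some bilinear form $m$. We {\em define} $\ell:X\to S_+$ by $m(p,x)=\hf\br{\ell x}p$.

The ideal $\fg$ acts on $V$ through $sl(S_+)$. It commutes with $\fs$, so it acts on $F$ through some map $\sigma:\fg\to\End X$. Conditions (J5) and (J6) say that (\ref{five}) and (\ref{six}) vanish. Take $\br\al\be=1$, and set $\mu=\be$ in (\ref{five}) and $\mu=\al$ in (\ref{six}). The result is (\ref{rs}), so $\rho$ and $\sigma$ are given by (\ref{act}). The invariance of $\phi$ then gives
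\[
 [a,b]=\sigma(a)b-b\rho(a)=a\ell b-b\ell a .
\]

We have arrived at the algebra of Section \ref{untw}. The original centreless algebra is its twist by $\xi=-z$. By Section \ref{tw}, it is given by (\ref{act}) and (\ref{maps}), with (D1) and $\g=(1+t)/2\neq1$. By Section \ref{cen}, the central terms of the original algebra are (\ref{central}), with (D2) and (D3). This proves the first assertion of Theorem \ref{class}.

\subsection{Normal forms}

Suppose that $\g\neq0$. By (D1) we may take $X=S_+$, $\ell=1$ and $\xi=\g$, and then (D2) gives $\om=(k/\g)\br{\,}{}$. So there is just one algebra for each pair $(c,\g)$. In the large algebra of \cite{STV}, the map $\rho B$ has eigenvalues $2\g$ and $2(1-\g)$, so it must be this algebra. As a check, (\ref{central}) gives the levels $c/6\g$ and $c/6(1-\g)$ for its two $su(2)$ summands. Since $\rho B$ is invertible here, these algebras are not isomorphic to any with $\g=0$.

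Now suppose that $\g=0$, so $c=6k$. Two such data give isomorphic algebras if and only if they are related by $SL(S_+)\times GL(X)$. The `if' part is clear. Conversely, an isomorphism intertwines $\rho B=1-*$, so it acts on $V$ through $SL(S_+)\times SL(S_-)$. The second factor acts by automorphisms, and the first can be absorbed in the datum. We may thus assume that the isomorphism is the identity on $V$, and hence on $\fs=B(\Lambda_-)$. On $F$ it is then given by a linear bijection $T$ of $X$. The formula for $\psi$ shows that it acts on $\fg$ by $a\mapsto Ta$ and that $T$ intertwines the two maps $\ell$. The formulas for $B$ and $\eta$ show the same for $\xi$ and $\om$.

It remains to list the orbits.

\smallskip\noindent
{\em Rank $0$.} The only condition is (D2), which says that the image of $\xi$ lies in the radical of $\om$. The ranks of $\om$ and $\xi$ are then complete invariants. This is type I.

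\smallskip\noindent
{\em Rank $1$.} We may write $\ell x=\lambda(x)p_1$ with $0\neq\lambda\in X^*$. Condition (D1) says that $\xi p_1=0$ and that $y=\xi p_2$ lies in $\ker\lambda$. Condition (D3) says that $\om=\lambda\wedge\nu$, where $\nu$ is a covector defined modulo $\lambda$. Condition (D2) becomes $\nu(y)=k$. The orbit is therefore determined by the vector $y$ and the covector $\nu$ of the space $\ker\lambda$. If $k\neq0$, both are non-zero and a suitable basis gives (\ref{Nd}). This is type II. If $k=0$, each of them may vanish or not, and they pair to zero. This is type III.

\smallskip\noindent
{\em Rank $2$.} Since $\ell$ is onto, (D1) gives $\xi=0$, and (D2) then gives $k=0$. Condition (D3) holds exactly when $\ker\ell$ lies in the radical of $\om$. So $\om(x,y)=k'\br{\ell x}{\ell y}$, and $k'$ is an invariant. This is type IV, and Theorem \ref{class} is proved.

\medskip
The known algebras can now be located in the table. The small, middle and asymmetric algebras are of type I, with $(d,m,j)=(0,0,0)$, $(2,1,0)$ and $(1,0,1)$. Here the asymmetric algebra is taken in the form without a scalar field, as in \cite{Ras}. More generally, $(2m,m,0)$ is the small algebra together with $4m$ free bosons and $4m$ free fermions. The centreless $W_2$ is of type III with $d=1$. The algebra of \cite{Ras} with $c\neq0$ is non-reductive and has 16 generators, so it is $\cN_2(c)$.

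\subsection{In\"on\"u-Wigner contractions}

\begin{corollary}
For each $c\neq0$ there are exactly five $N=4$ SCAs with 16 generators besides the large ones. Each is a contraction of the large algebra at fixed $c$.
\end{corollary}

By Theorem \ref{class}, the five algebras are $\cN_2(c)$ and those of type I with $d=2$. To obtain them as contractions, take $X=S_+$, $\g=\eps^e$, $k=c/6(1-\g)$ and
\[
 \ell={\rm diag}(\eps^a,\eps^b),\qquad \xi={\rm diag}(\eps^{e-a},\eps^{e-b}),\qquad \om=k\,\eps^{a+b-e}\br{\,}{} .
\]
For small $\eps\neq0$ this is the large algebra, with the generators $Q(x_i\ot\al)$ and $J(x_ip^\flat)$ rescaled by $\eps^a$ for $i=1$ and by $\eps^b$ for $i=2$. The structure constants are polynomial in the datum, and the limits $\eps\to0$ are
\[
\begin{array}{c|ccccc}
 (a,b,e)&(0,1,1)&(1,1,2)&(1,1,1)&(1,2,2)&(2,2,3)\\ \hline
 \text{limit, or its }(m,j)&\cN_2(c)&(1,0)&(0,2)&(0,1)&(0,0)
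\end{array}
\]
This proves the corollary. The first two columns are the contractions of \cite{Ras} and \cite{AK}.

\subsection{Other values of $N$}

\begin{theorem}\label{other}
If $N=3$ or $N\geq5$, the centreless algebra of any SCA is simple as a conformal superalgebra. Consequently it is either the $N=3$ algebra $K_3$ or the $N=6$ algebra $CK_6$ of \cite{CK}.
\end{theorem}

An ideal of the conformal superalgebra is spanned by its quasi-primary fields of definite weight and their derivatives \cite[Section 3]{Yam}. A proper ideal cannot contain $L$. Since $(\,,)$ is non-degenerate, it cannot contain a supercurrent either. It is therefore given by subspaces $A_0\subset A$ and $F_0\subset F$ with
\[
 A_0\cdot V=0,\qquad \phi_vA_0\subset F_0,\qquad \psi_vF_0\subset A_0 .
\]
By (J3) and (J4), the operators $\G_v$, equal to $\psi_v$ on $F_0$ and to $\phi_v$ on $A_0$, make $F_0\oplus A_0$ a graded Clifford module. Suppose that it is non-zero. Then $F_0\neq0$.

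Take orthonormal vectors $e_1,e_2,e_3$ and put $w=B_{12}\cdot e_3$. By (\ref{fourform}), $w$ is orthogonal to $e_1,e_2,e_3$. Since $B$ is invariant and $A_0\cdot V=0$, we have $[B_{12},A_0]=0$. By (J4), $B_{12}$ acts on $F_0$ as $\G_1\G_2$. The invariance of $\psi$ now gives, for $f\in F_0$,
\[
 0=[B_{12},\psi_3f]=\G_wf+\G_3\G_1\G_2f,\qquad\text{so}\qquad \G_3\G_w=-\G_1\G_2\ \text{ on }F_0 .
\]
Squaring gives $(w,w)=1$, which is impossible for $N=3$. For $N\geq5$, choose a unit vector $e_5$ orthogonal to $e_1,e_2,e_3,w$. The invertible operator $\G_1\G_5$ commutes with $\G_3\G_w$ and anticommutes with $\G_1\G_2$, which is again a contradiction. Hence the algebra is simple.

Yamamoto \cite[Section 8]{Yam} proved that the simple conformal superalgebras generated by $L$ and fields of weights $3/2$, $1$, $1/2$, with the parities used here, are ${\rm Vir}$, $K_1$, $K_2$, $K_3$, $S_2$, $W_2$, $N_4$, $N_4^\al$ and $CK_6$. These have $N=0,1,2,3,4,4,4,4,6$, which gives the second assertion of Theorem \ref{other}.

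\begin{corollary}\label{unique}
The non-reductive SCAs with $N\geq3$ and $c\neq0$ are precisely the algebras $\cN_d(c)$, $d\geq2$. If $\eta$ or $\ka$ is non-degenerate, then $d=2$, and the algebra is that of \cite{Ras}.
\end{corollary}

Indeed, the internal algebras of $K_3$ and $CK_6$ are $so(3)$ and $so(6)$, so $N=4$. The large algebras and those of type I are reductive, which leaves type II. There $\om$ has rank two, so $\eta$ is non-degenerate only for $d=2$. The form $\ka$ is treated in the next section.

Some lower bound on $N$ is needed. For $N=1$, take $F=A$, $B=0$, $A\cdot V=0$, $\ka=\eta$, and $\phi_v=\psi_v=1$ for a unit vector $v$. This solves (J0)--(C2) for any Lie algebra $A$ with an invariant form, and gives the superconformal current algebras of \cite{KT}.

\section{Affine extensions of the internal algebra}

We end by describing the Lie algebra $\fg=\fg_d$ that occurs in $\cN_d(c)$, together with its invariant forms. Let $E_{ij}\in\fg_d$ send $p_j$ to $x_i$ and the other basis vector of $S_+$ to zero. Put
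\[
 \mathsf W=-E_{11},\qquad \mathsf J=E_{12},\qquad \mathsf R_i=E_{i1},\qquad \mathsf V_i=-E_{i2}\qquad(2\leq i\leq d).
\]
By (\ref{act}) and (\ref{Nd}), the non-zero brackets are
\begin{equation}\label{gd}
 [\mathsf W,\mathsf J]=-\mathsf J,\qquad [\mathsf W,\mathsf R_i]=\mathsf R_i,\qquad [\mathsf J,\mathsf R_i]=\mathsf V_i .
\end{equation}
Thus $\fg_d$ is solvable and non-abelian of dimension $2d$, and $\fg_2$ is the algebra found in \cite{Ras}.

An invariant symmetric form can only pair eigenvectors of ${\rm ad}\,\mathsf W$ with opposite eigenvalues. Invariance also gives
\[
 \ka(\mathsf V_i,\mathsf V_j)=\ka(\mathsf J,[\mathsf R_i,\mathsf V_j])=0,\qquad
 \ka(\mathsf W,\mathsf V_i)=\ka([\mathsf W,\mathsf J],\mathsf R_i)=-\ka(\mathsf J,\mathsf R_i).
\]
The only entries that can be non-zero are therefore
\[
 \ka(\mathsf W,\mathsf W)=\lambda,\qquad \ka(\mathsf J,\mathsf R_i)=-\ka(\mathsf W,\mathsf V_i)=\mu_i .
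\]
Every choice of these $d$ parameters occurs. It is the pull-back of an invariant form on $\fg_2$ under the homomorphism that fixes $\mathsf W$ and $\mathsf J$ and sends $\mathsf R_i\mapsto\mu_i\mathsf R_2$, $\mathsf V_i\mapsto\mu_i\mathsf V_2$. In particular, every invariant form has rank at most four and is degenerate for $d\geq3$. This completes the proof of Corollary \ref{unique}.

Supersymmetry selects one of these forms. From (\ref{central}),
\[
 \lambda=-\frac c{12},\qquad \mu_2=\frac c6,\qquad \mu_i=0\quad(i\geq3).
\]
For $d=2$ these are the values obtained by contraction in \cite{Ras}. For $d\geq3$, the generators built from $x_3,\dots,x_d$ span an abelian ideal of $\cN_d(c)$, complementary to the subalgebra $\cN_2(c)$. By (\ref{gd}), the solvable currents of $\cN_2(c)$ act non-trivially on this ideal.

\end{document}
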